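\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\av}[1]{\langle #1\rangle_Q}

\begin{document}

\title[Extrapolation to power-weighted Morrey spaces]
{A short proof of the extrapolation theorem for power-weighted Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B35; Secondary 42B25}

\begin{abstract}
Duoandikoetxea and Rosenthal showed that inequalities valid for all
Muckenhoupt weights carry over to Morrey spaces with weights
$|x|^\alpha w(x)$, which may lie outside $A_p$. We give a short proof of
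their theorem in its whole range, including $p=1$. One explicit $A_p$ weight
is attached to each ball, and the Morrey estimate then follows from the
triangle inequality and a geometric series. The same weight serves for
limited ranges of exponents and for defining operators on the Morrey spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given a weight $u$ on $\rn$, $1\le p<\infty$ and $0\le\lambda<n$, the Morrey
space $\mathcal L^{p,\lambda}(u)$ is defined by the norm
\begin{equation*}
\|f\|_{\mathcal L^{p,\lambda}(u)}
=\sup_{x\in\rn,\ r>0}\Big(r^{-\lambda}\int_{B(x,r)}|f|^p u\Big)^{1/p}.
\end{equation*}
Its weak version $W\mathcal L^{p,\lambda}(u)$ has the quasinorm
$\sup_{t>0}\|t\chi_{\{|f|>t\}}\|_{\mathcal L^{p,\lambda}(u)}$.

The classical operators are bounded on $\mathcal L^{p,\lambda}(|x|^\beta)$
for an interval of exponents $\beta$ which, up to endpoints, is the $A_p$
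interval translated by $\lambda$. This was found by N.~Samko \cite{Sam09} for
the Hilbert transform, by H.~Tanaka \cite{Ta15} for the Hardy-Littlewood
maximal operator $M$, and by S.~Nakamura and Y.~Sawano \cite{NS17} for singular
integrals. J.~Duoandikoetxea and M.~Rosenthal, extending their work
\cite{DR18}, showed that the translation is a consequence of the weighted
Lebesgue estimates alone. Our aim is a simpler proof of their result
\cite[Theorem 1.1]{DR}, which reads as follows. (The classes $A_p$ and
$RH_\sigma$ are defined in Section \ref{sec2}.)

\begin{theorem}\label{main}
Let $1\le p_0<\infty$, and let $\mathcal F$ be a family of pairs $(f,g)$ of
nonnegative measurable functions. Suppose that, for some nondecreasing function
$N$,
\begin{equation}\label{hyp}
\|g\|_{L^{p_0}(v)}\le N([v]_{A_{p_0}})\,\|f\|_{L^{p_0}(v)}
\quad\text{for all }(f,g)\in\mathcal F,\ v\in A_{p_0}.
\end{equation}
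Let $1<p<\infty$, or $p=p_0=1$. If $w\in A_p\cap RH_\sigma$ and
$0\le\alpha<\lambda<n/\sigma'$, then
\begin{equation}\label{concl}
\|g\|_{\mathcal L^{p,\lambda}(|x|^\alpha w)}
\le C\,\|f\|_{\mathcal L^{p,\lambda}(|x|^\alpha w)}
\quad\text{for all }(f,g)\in\mathcal F.
\end{equation}
The same inequality holds in $\mathcal L^{p,\lambda}(|x|^\beta)$ whenever
$0\le\lambda<n$ and $\lambda-n<\beta<\lambda+n(p-1)$.
\end{theorem}

The function $N$ expresses the customary requirement that the constant be
controlled by $[v]_{A_{p_0}}$. As in \cite{DR}, the left-hand sides are not
assumed finite: their finiteness is part of each inequality.

The proof in \cite{DR} starts from $p_0=1$. It dualizes the norm of $L^p(w)$
on a ball $B$ and applies \eqref{hyp} to the weights
$M(h^sw^s\chi_B)^{1/s}$, where $h$ is the dual function. Estimating these
weights takes the Coifman-Rochberg theorem, the self-improvement of $A_p$ and
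a weighted bound for $M$. Two families of balls, a local part and two ranges of
annuli are treated in turn, and $p=1$ has its own argument. The case $p_0>1$
is then obtained from Rubio de Francia's extrapolation theorem and a rescaling.
The later papers \cite{DR20,DR21} cover more general Morrey spaces, still by
duality and with a decomposition around balls far from the origin. One can
also extrapolate in abstract function spaces \cite{CMM,Ni}, but the work then
lies in bounding $M$ on the Morrey space and on its K\"othe dual.

We too use Rubio de Francia's theorem, but at the outset, and it is the only
substantial result that we quote in the proof. It gives the inequality in
$L^p(v)$ for every $v\in A_p$. For the ball $B(x,r)$ we take
\begin{equation}\label{weight}
v(y)=\frac{w(y)}{(r+|y-x|)^{\gamma}},\qquad \lambda<\gamma<n/\sigma'.
\end{equation}
The factor $|y|^\alpha$, which could take us outside $A_p$, is left out of $v$
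and recovered afterwards from the triangle inequality. One computation then
covers all balls and all $p$, with no dual function and no maximal operator.

For unweighted Morrey spaces, testing with a truncated power is an old idea.
It goes back to F.~Chiarenza and M.~Frasca \cite{CF87}, who used powers of
$M\chi_B$, and it is common in regularity theory; see T.~Mengesha and
N.~C.~Phuc \cite{MP11} and, for a use in a weighted setting, \cite{DN}. Lemma
\ref{aplemma} below is a product rule of a standard kind, and the sum over
small scales in our proof has a counterpart in \cite[Lemma 2.3]{DR}. What we
add is the observation that the weight \eqref{weight} already yields the whole
translated range, through the pointwise inequality \eqref{point}.

Section \ref{sec2} contains the notation and the verification that $v\in A_p$.
Theorem \ref{main} is proved in Section \ref{sec3}, followed by its limited
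range and weak-type versions. Section \ref{sec4} deals with the definition of
operators on the Morrey spaces.

\section{Preliminary results}\label{sec2}

A weight is a locally integrable function which is positive almost everywhere.
We write $\av{h}$ for the mean of $h$ over a ball $Q$. For $1<p,\sigma<\infty$,
the classes $A_p$, $A_1$ and $RH_\sigma$ consist of the weights for which,
respectively,
\begin{gather*}
[w]_{A_p}=\sup_Q\,\av{w}\av{w^{1-p'}}^{p-1},\qquad
[w]_{A_1}=\sup_Q\,\av{w}\|w^{-1}\|_{L^\infty(Q)},\\
[w]_{RH_\sigma}=\sup_Q\,\av{w^\sigma}^{1/\sigma}\av{w}^{-1}
\end{gather*}
is finite. Recall that $|x|^\delta\in A_p$ if $-n<\delta\le0$ or
$0<\delta<n(p-1)$, and that $|x|^\delta\in RH_\sigma$ if $\delta\sigma>-n$.

We use the theorem of Rubio de Francia \cite{Ru84} in the following form; see
\cite[Theorem 3.1]{D11} or \cite[Chapter 3]{CMP11}.

\begin{theorem}\label{rdf}
If \eqref{hyp} holds and $1<p<\infty$, there is a nondecreasing function $N_p$
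such that
\begin{equation}\label{leb}
\int_{\rn}g^pv\le N_p([v]_{A_p})\int_{\rn}f^pv
\quad\text{for all }(f,g)\in\mathcal F,\ v\in A_p.
\end{equation}
\end{theorem}

Some formulations ask that the left-hand side be finite. This is no
restriction, since one can replace $g$ by $\min(g,k)\chi_{B(0,k)}$ and let
$k\to\infty$. For $p=p_0=1$, \eqref{leb} is just \eqref{hyp}.

\begin{remark}
Theorem \ref{rdf} is quoted in \cite{DR} only for $p_0>1$, so we recall the
usual argument for $p_0=1$. By Muckenhoupt's theorem, the norm $K$ of the
uncentered operator $M$ on $X=L^{p'}(v^{1-p'})$ is bounded in terms of
$[v]_{A_p}$. If $h\ge0$ and $\|h\|_X=1$, then $H=\sum_{k\ge0}(2K)^{-k}M^kh$
satisfies $h\le H$, $\|H\|_X\le2$ and $[H]_{A_1}\le2K$. Hence
$\int gh\le N(2K)\int fH\le 2N(2K)\|f\|_{L^p(v)}$, and the supremum over $h$
gives \eqref{leb}.
\end{remark}

\begin{lemma}\label{aplemma}
Let $1\le p<\infty$, $w\in A_p\cap RH_\sigma$ and $0\le\gamma<n/\sigma'$. For
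$x\in\rn$ and $r>0$ put $\rho(y)=r+|y-x|$ and $v=w\rho^{-\gamma}$. Then
\begin{equation*}
[v]_{A_p}\le C(n,\gamma,\sigma)\,[w]_{RH_\sigma}[w]_{A_p}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Q$ be a ball of radius $t$ and let $m=\sup_Q\rho$. We have
\begin{equation}\label{aone}
\av{\rho^{-a}}\le C(n,a)\,m^{-a},\qquad 0\le a<n.
\end{equation}
Indeed, if $m\ge4t$, then $\rho\ge m-2t\ge m/2$ on $Q$. If $m<4t$, then
$Q\subset B(x,4t)$ and the mean is at most
$|Q|^{-1}\int_{|z|<4t}|z|^{-a}dz=Ct^{-a}\le 4^aCm^{-a}$.

By H\"older's inequality and \eqref{aone} with $a=\gamma\sigma'$,
\begin{equation*}
\av{v}\le\av{w^\sigma}^{1/\sigma}\av{\rho^{-\gamma\sigma'}}^{1/\sigma'}
\le C[w]_{RH_\sigma}\,m^{-\gamma}\av{w}.
\end{equation*}
Also $v^{-1}\le m^\gamma w^{-1}$ on $Q$. The powers of $m$ cancel when these
two bounds are inserted in the definition of $[v]_{A_p}$.
\end{proof}

\section{Main theorems}\label{sec3}

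\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma$ with $\lambda<\gamma<n/\sigma'$, and write $\|f\|$ for the norm in
$\mathcal L^{p,\lambda}(|x|^\alpha w)$. Given any ball $B=B(x,r)$, take $\rho$
and $v$ as in Lemma \ref{aplemma} and put $R=r+|x|$. On $B$ we have $|y|\le R$
and $\rho\le2r$. Therefore, by \eqref{leb} and the lemma,
\begin{equation}\label{test}
\int_B g^p|y|^\alpha w\le(2r)^\gamma R^\alpha\int_{\rn}g^pv
\le Cr^\gamma R^\alpha\int_{\rn}f^pv,
\end{equation}
with $C$ independent of $B$.

Let $d(y)=\min(|y|,|y-x|)$. Since $R\le|y|+\rho$, we have
$R/(|y|\rho)\le 1/\rho+1/|y|\le2/d$ for $y\ne0,x$. Since also
$\rho\ge\max(r,d)$ and $0\le\alpha<\gamma$,
\begin{equation}\label{point}
\frac{R^\alpha}{\rho^{\gamma}}
=\Big(\frac{R}{|y|\rho}\Big)^{\alpha}\frac{|y|^\alpha}{\rho^{\gamma-\alpha}}
\le\frac{2^\alpha|y|^\alpha}{d^{\alpha}\max(r,d)^{\gamma-\alpha}}.
\end{equation}
For $j\in\mathbb Z$, the set $\{2^jr\le d<2^{j+1}r\}$ is covered by two balls
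of radius $2^{j+1}r$, centered at $0$ and at $x$. The integral of
$f^p|y|^\alpha w$ over it is thus at most $2(2^{j+1}r)^\lambda\|f\|^p$. On this
set the last denominator in \eqref{point} is at least $2^{j\alpha}r^\gamma$ if
$j<0$, and at least $2^{j\gamma}r^\gamma$ if $j\ge0$. Summing over $j$,
\begin{equation}\label{key}
r^\gamma R^\alpha\int_{\rn}f^pv
\le2^{\alpha+\lambda+1}
\Big(\sum_{j<0}2^{j(\lambda-\alpha)}+\sum_{j\ge0}2^{j(\lambda-\gamma)}\Big)
r^\lambda\|f\|^p.
\end{equation}
Both series converge because $\alpha<\lambda<\gamma$, so \eqref{test} and
\eqref{key} prove \eqref{concl}.

For the weight $|x|^\beta$ it only remains to choose the parameters. If
$\lambda=0$, the claim is \eqref{leb}. Let $\lambda>0$, and note that
$\lambda<n/\sigma'$ means $\sigma>n/(n-\lambda)$. If $\lambda-n<\beta<0$, take
$\alpha=0$, $w=|x|^\beta$ and $n/(n-\lambda)<\sigma<n/|\beta|$. If
$\beta=\theta(\lambda+n(p-1))$ with $0\le\theta<1$, take $\alpha=\theta\lambda$,
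$w=|x|^{\theta n(p-1)}$ and any $\sigma>n/(n-\lambda)$.
\end{proof}

Estimate \eqref{key} uses no property of $w$ or of $p$. To work with a smaller
class of Lebesgue weights, it is therefore enough to check that $v$ belongs to
it.

\begin{theorem}\label{limited}
Let $1\le p,q<\infty$ and $1<\tau<\sigma<\infty$. Suppose that
$\|g\|_{L^p(v)}\le C\|f\|_{L^p(v)}$ for all $(f,g)\in\mathcal F$ and
$v\in A_q\cap RH_\tau$, where $C$ is a nondecreasing function of
$[v]_{A_q}+[v]_{RH_\tau}$. Then \eqref{concl} holds for
$w\in A_q\cap RH_\sigma$ and $0\le\alpha<\lambda<n(1/\tau-1/\sigma)$.
\end{theorem}

\begin{proof}
Put $1/s=1/\tau-1/\sigma$ and fix $\lambda<\gamma<n/s$. As $n/s<n/\sigma'$,
Lemma \ref{aplemma} bounds $[v]_{A_q}$ for $v=w\rho^{-\gamma}$. With $Q$ and $m$
as in its proof, \eqref{aone} gives
\begin{equation*}
\av{v^\tau}^{1/\tau}\le\av{w^\sigma}^{1/\sigma}\av{\rho^{-\gamma s}}^{1/s}
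\le Cm^{-\gamma}\av{w}\le C\av{v}.
\end{equation*}
So $[v]_{RH_\tau}$ is also bounded independently of $x$ and $r$. Hence
\eqref{test} holds, and \eqref{key} finishes the proof.
\end{proof}

Extrapolation in a limited range $p_-<p<p_+$ (see \cite{AM07,CMP11}) leads to
the classes with $q=p/p_-$ and $\tau=(p_+/p)'$. For these the condition on
$\lambda$ becomes $\lambda<n(1/\sigma'-p/p_+)$, which is the one in
\cite[Theorem 3.1 and Corollary 3.2]{DR}.

\begin{corollary}\label{weak}
Theorems \ref{main} and \ref{limited} remain true when $g$ is measured in the
weak Lebesgue space in the hypothesis and in the weak Morrey space in the
conclusion.
\end{corollary}

As in \cite{DR}, this follows on applying the theorems to the pairs
$(f,t\chi_{\{g>t\}})$, $t>0$.

\section{Embeddings and applications}\label{sec4}

Let $1\le p<\infty$, $w\in A_p\cap RH_\sigma$ and
$0\le\alpha<\lambda<\gamma<n/\sigma'$. For $x=0$ and $r=1$, estimate
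\eqref{key} is the continuous embedding
\begin{equation}\label{emb}
\mathcal L^{p,\lambda}(|x|^\alpha w)\hookrightarrow
L^p\big((1+|x|)^{-\gamma}w\big).
\end{equation}
The target has the same exponent $p$, and its weight is in $A_p$ by Lemma
\ref{aplemma}. Operators can thus be defined on the Morrey space by
restriction, following the approach of \cite{DR18,DR}.

\begin{corollary}
Let $p$, $w$, $\alpha$ and $\lambda$ be as above. Let $T$ be defined on
$\bigcup_{v\in A_p}L^p(v)$ and satisfy
$\|Tf\|_{L^p(v)}\le N([v]_{A_p})\|f\|_{L^p(v)}$ for all $v\in A_p$ and
$f\in L^p(v)$, with $N$ nondecreasing. Then $T$ is defined and bounded on
$\mathcal L^{p,\lambda}(|x|^\alpha w)$. If $T$ satisfies instead the
corresponding weak-type inequalities, it is bounded from this space to
$W\mathcal L^{p,\lambda}(|x|^\alpha w)$.
\end{corollary}

\begin{proof}
By \eqref{emb} the Morrey space lies in the domain of $T$. Apply Theorem
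\ref{main} or Corollary \ref{weak}, with $p_0=p$, to the pairs $(|f|,|Tf|)$.
\end{proof}

This covers $M$ and the Calder\'on-Zygmund operators, with strong bounds for
$p>1$ and weak bounds for $p=1$; many other examples are listed in
\cite{DR18,DR}. Since $p_0=p$ here, even Theorem \ref{rdf} is not needed in
these applications.

\begin{thebibliography}{99}

\bibitem{AM07} P.~Auscher and J.~M.~Martell, \emph{Weighted norm inequalities,
off-diagonal estimates and elliptic operators. Part I: General operator theory
and weights}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem{CMM} M.~Cao, J.~J.~Mar\'in and J.~M.~Martell, \emph{Extrapolation on
function and modular spaces, and applications}, arXiv:2101.06253.

\bibitem{CF87} F.~Chiarenza and M.~Frasca, \emph{Morrey spaces and
Hardy-Littlewood maximal function}, Rend. Mat. Appl. (7) \textbf{7} (1987),
273--279.

\bibitem{CMP11} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Weights,
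extrapolation and the theory of Rubio de Francia}, Operator Theory: Advances and
Applications 215, Birkh\"auser, Basel, 2011.

\bibitem{DN} G.~Di Fazio and T.~Nguyen, \emph{Regularity estimates in weighted
Morrey spaces for quasilinear elliptic equations}, arXiv:1810.12496.

\bibitem{D11} J.~Duoandikoetxea, \emph{Extrapolation of weights revisited: new
proofs and sharp bounds}, J. Funct. Anal. \textbf{260} (2011), 1886--1901.

\bibitem{DR18} J.~Duoandikoetxea and M.~Rosenthal, \emph{Extension and
boundedness of operators on Morrey spaces from extrapolation techniques and
embeddings}, arXiv:1607.04565.

\bibitem{DR} J.~Duoandikoetxea and M.~Rosenthal, \emph{Boundedness of operators
on certain power-weighted Morrey spaces beyond the Muckenhoupt weights},
arXiv:1910.13285.

\bibitem{DR20} J.~Duoandikoetxea and M.~Rosenthal, \emph{Boundedness properties
in a family of weighted Morrey spaces with emphasis on power weights},
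arXiv:1910.13902.

\bibitem{DR21} J.~Duoandikoetxea and M.~Rosenthal, \emph{Muckenhoupt-type
conditions on weighted Morrey spaces}, arXiv:2010.00250.

\bibitem{MP11} T.~Mengesha and N.~C.~Phuc, \emph{Weighted and regularity
estimates for nonlinear equations on Reifenberg flat domains}, J. Differential
Equations \textbf{250} (2011), 2485--2507.

\bibitem{NS17} S.~Nakamura and Y.~Sawano, \emph{The singular integral operator
and its commutator on weighted Morrey spaces}, Collect. Math. \textbf{68}
(2017), 145--174.

\bibitem{Ni} Z.~Nieraeth, \emph{Extrapolation in general quasi-Banach function
spaces}, arXiv:2211.03458.

\bibitem{Ru84} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$
weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Sam09} N.~Samko, \emph{Weighted Hardy and singular operators in Morrey
spaces}, J. Math. Anal. Appl. \textbf{350} (2009), 56--72.

\bibitem{Ta15} H.~Tanaka, \emph{Two-weight norm inequalities on Morrey spaces},
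Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 773--791.

\end{thebibliography}

\end{document}
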